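\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\pr}{\mathbb P}
\newcommand{\me}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\li}{li}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{DISTANCES IN RANDOM GRAPHS WITH ARBITRARY DEGREES VIA BRANCHING
FROM A LARGE INITIAL STATE}

\begin{abstract}
The diameter of the configuration model is determined up to an absolute
additive constant for every degree sequence with minimal degree at least
three. The typical distance is determined up to tight fluctuations for every
uniformly supercritical degree sequence. No moment condition and no regularity
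of the degree distribution is needed. Both quantities are twice the number of
iterations that one generating function takes to pass between two explicit
levels. For power-law degrees with the critical exponent $3$ the typical
distance is $\frac2A\li(\frac A2\log n)-\log\log\log n+O_\pr(1)$ with an
explicit $A$. The proofs rest on a transfer result for breadth-first search
started from a large set.

\vspace{2mm}
\noindent Keywords: Branching process; configuration model; diameter;
infinite mean; scale-free network; typical distance

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 05C80; 05C12
Secondary 60J80; 60C05
\end{abstract}

\section{Introduction}
Let $d_1,\ldots,d_n$ be positive integers with even sum $\ell$. Attach $d_v$
half-edges to the vertex $v\in\{1,\ldots,n\}$ and join the $\ell$ half-edges
according to a uniformly random perfect matching. The resulting multigraph $G$
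is the configuration model \cite{bollobas}. Write $\dist$ for its graph
distance, $\diam(G):=\max_{v,w}\dist(v,w)$ for its diameter and
$D:=\dist(o_1,o_2)$ for the typical distance, where $o_1$ and $o_2$ are uniform
vertices, independent of each other and of $G$. A textbook account of both
quantities is given by van der Hofstad \cite{hofstad}.

For $d$-regular graphs Bollob\'as and Fernandez de la Vega \cite{delavega}
showed that the diameter is $\log_{d-1}(n\log n)+O(1)$. Riordan and Wormald
\cite{riordanwormald} reached bounded error for sparse Erd\H{o}s--R\'enyi
graphs. For non-constant prescribed degrees, Fernholz and Ramachandran
\cite{fernholz} found the diameter up to $o(\log n)$ under regularity
conditions. Caravenna, Garavaglia and van der Hofstad \cite{caravenna} found it
up to $o(\log\log n)$ for power laws with exponent $\tau\in(2,3)$ and minimal
degree at least three. For uniform simple graphs with arbitrary degrees of at
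least three, Addario-Berry and Crudele \cite{addario} proved the bound
$O_\pr(\log n)$. The typical distance is known up to tight fluctuations for
$\tau>3$ \cite{hhm}, for $\tau\in(2,3)$ \cite{hhz} and for truncated power laws
with $\tau\in(2,3)$ \cite{hofstadkomjathy}. At $\tau=3$ its leading order was
identified in related models by Chung and Lu \cite{chunglu} and by Dereich,
M\"onch and M\"orters \cite{dereich}.

This article asks whether the precision of the regular case can be attained for
all degree sequences at once. I am not aware of an earlier formula with bounded
error for the diameter even when half of the degrees equal $3$ and the others
equal $4$, nor of one for the typical distance at $\tau=3$. The usual method
approximates the neighborhood of one vertex by a branching process and applies
a long-time limit theorem to it. Such theorems require moment or tail
conditions, so the regimes have been treated one at a time.

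The way around this has a parallel in the work of M\"ohle and Vetter \cite{moehlevetter}. They
start a continuous-time branching process from a large state. The backward
equation transfers the behavior of the offspring generating function near $1$
to later times, and this yields a deterministic, time-dependent normalization,
also when the mean is infinite. Here a similar normalization is used for breadth-first
search in $G$. Lemma \ref{transfer} shows that a search from a large initial
set follows the discrete backward equation, that is, the iterates of the
generating function. The total error is only a factor $2$, whatever the degrees
are. Single vertices are then handled by asking when a search from a large
random set finds them. The logarithmic regime of \cite{moehlevetter}
corresponds to $\tau=3$.

Several ingredients are borrowed. The exponential clocks of Section
\ref{exploration} are due to Janson and Luczak \cite{jansonluczak}. Joining two
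balls of volume $\sqrt{\ell\log\ell}$ goes back to \cite{delavega}. Iterated
generating functions were used non-rigorously for the layers of a network by
Shao et al.\ \cite{shao}, and the random initial set resembles the ghost field
of percolation theory \cite{aizenman}.

Section \ref{results} contains the results on the diameter (Theorem
\ref{main1}) and on the typical distance (Theorem \ref{main2}), followed by
explicit formulas and examples. The proofs occupy Sections
\ref{exploration}--\ref{proof3}, and standard estimates are proved in the
appendix.

Throughout, $\vol(S):=\sum_{v\in S}d_v$, and $B_k(S)$ is the set of vertices
within distance $k$ of the vertex set $S$. We write
$\li(x):=\int_2^x{\rm d}u/\log u$. The letters $c$ and $C$ denote positive
constants that may change from line to line. Unless stated otherwise, they
depend only on the parameter $\eps$ introduced below.

\section{Results}\label{results}
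Define
\[
f(s):=\sum_{v=1}^n\frac{d_v}{\ell}s^{d_v-1},\quad s\in[0,1],
\qquad\mbox{and}\qquad
\varphi(z):=-\log f(e^{-z}),\quad z\ge0 .
\]
Let $\varphi_k$ be the $k$th iterate of $\varphi$, with $\varphi_0(z):=z$. Thus
$e^{-\varphi_k}$ is the Laplace transform of generation $k$ of a Galton--Watson
process with offspring generating function $f$. Each $\varphi_k$ is
non-decreasing and concave and vanishes at $0$. Hence
\begin{equation}\label{concave}
\varphi_k(az)\le a\varphi_k(z)\quad\mbox{for }a\ge1,\qquad
\varphi_k(az)\ge a\varphi_k(z)\quad\mbox{for }0\le a\le1 .
\end{equation}

\subsection{The case of minimal degree three}
If all degrees are at least three, then $\varphi(z)\ge2z$ for all $z$. Put
\[
\theta:=\sqrt{\frac{\log\ell}{\ell}}\qquad\mbox{and}\qquad
r:=\min\{k\ge0:\varphi_k(\theta)\ge\log\ell\}.
\]
In other words, $r$ iterations of $f$ are needed to get from $e^{-\theta}$ down
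to $1/\ell$.

\begin{theorem}\label{main1}
There is an absolute constant $C$ such that, for every degree sequence with
$\min_vd_v\ge3$,
\[
\pr\big(|\diam(G)-2r|>C\big)\le\frac{C}{\ell}.
\]
\end{theorem}

\begin{remarks}\mbox{}
\begin{enumerate}
\item (Regular graphs) For constant degree $d$ we have $\varphi(z)=(d-1)z$ and
$2r=\log_{d-1}(\ell\log\ell)+O(1)$, which is the formula of \cite{delavega}.
Since always $\varphi(z)\ge2z$, cubic graphs have the largest diameter for a
given number of edges, up to an additive constant.
\item (Simple graphs) Erasing loops and merging parallel edges changes no
distance. If $\sum_vd_v^2=O(\ell)$ and $\ell\to\infty$, then $G$ is simple with
probability bounded away from zero \cite{janson}. In that case Theorem
\ref{main1} and the tightness in Theorem \ref{main2} also hold for the uniform
simple graph with the given degrees.
\item (Degrees one and two) Such vertices can create long thin pieces, which
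contribute a further term of order $\log n$ to the diameter \cite{fernholz}.
Theorem \ref{main1} does not cover them, whereas the next theorem does.
\end{enumerate}
\end{remarks}

\subsection{The general supercritical case}
Now all positive degrees are allowed. Fix $\eps\in(0,1]$.

\vspace{2mm}
\noindent{\bf Assumption S.} $\varphi(\eps)\ge(1+\eps)\eps$.
\vspace{2mm}

By concavity, $\varphi(z)\ge(1+\eps)z$ then holds for all $z\le\eps$. Minimal
degree three implies Assumption S for every $\eps\in(0,1]$. It also holds, for
some $\eps$ and all large $n$, under the usual condition for a giant component
\cite{molloyreed}. Indeed, suppose that $d_{o_1}$ converges in distribution and
in mean to a variable $\Delta$ with $0<\me(\Delta(\Delta-2))\le\infty$. Then
$\varphi$ converges pointwise to a function whose slope at $0$ exceeds $1$.
Define
\[
\kappa(y):=\min\{k\ge0:\varphi_k(y)\ge\eps\},\quad y>0,
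\qquad\mbox{and}\qquad\kappa:=\kappa(\ell^{-1/2}).
\]

\begin{theorem}\label{main2}
For every $\delta>0$ there are $C$ and $n_0$, depending only on $\eps$ and
$\delta$, such that, for every degree sequence with $n\ge n_0$ that satisfies
Assumption S,
\[
\pr\big(D<\infty,\ |D-2\kappa|>C\big)\le\delta
\qquad\mbox{and}\qquad
\pr(D<\infty)\ge(1-e^{-\eps})^2-\delta .
\]
In particular, $D-2\kappa$ is tight conditionally on $D<\infty$.
\end{theorem}

\subsection{Explicit centerings}
The following lemma turns expansions of $\varphi$ into expansions of $\kappa$
and $r$. It refers to a family of degree sequences with $\ell\to\infty$, and
all $O$-terms are uniform over the family.

\begin{lemma}\label{explicit}
Let Assumption S hold, let $\ell^{-1/2}\le y\le\ell^{-1/4}$ and put
$x:=\log(1/y)$. The hypotheses in (i)--(iii) are required uniformly for
$z\in[\ell^{-1/2},1/2]$.
\begin{enumerate}
\item[(i)] If $\varphi(z)=\nu z(1+O(z^\gamma))$ with fixed $\gamma>0$ and
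$1+\eps\le\nu=O(1)$, then $\kappa(y)=x/\log\nu+O(1)$.
\item[(ii)] If $\varphi(z)=z(A\log(1/z)+O(1))$ with $A$ bounded away from $0$
and $\infty$, then $\kappa(y)=A^{-1}\li(Ax)-\frac12\log\log x+O(1)$.
\item[(iii)] If $\log\varphi(z)=\alpha\log z+O(1)$ with fixed $\alpha\in(0,1)$,
then $\kappa(y)=\log x/\log(1/\alpha)+O(1)$.
\item[(iv)] If the minimal degree is a fixed $b\ge3$ and the vertices of degree
$b$ own a fraction of the half-edges that is bounded away from $0$, then
$r=\kappa(\theta)+\log\log\ell/\log(b-1)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{example}\label{ex1} (Finite variance)
Let $\sum_vd_v^{2+\gamma}=O(\ell)$ for some $\gamma\in(0,1]$, put $\nu:=f'(1)$
and assume the condition in (iv). Jensen's inequality gives
$\varphi(z)\le\nu z$. From $1-e^{-u}\ge u-u^{1+\gamma}$ we get
$\varphi(z)\ge1-f(e^{-z})\ge\nu z-O(z^{1+\gamma})$. So (i) applies and, with
probability $1-O(1/\ell)$,
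\[
\diam(G)=\frac{\log\ell}{\log\nu}
+\Big(\frac{2}{\log(b-1)}-\frac1{\log\nu}\Big)\log\log\ell+O(1).
\]
\end{example}

For the next two examples fix $\tau>2$ and an integer $b\ge1$, and let
$d_v:=\lfloor b(n/v)^{1/(\tau-1)}\rfloor$, with $d_1$ increased by one if the
sum is odd. Then $\ell$ is of order $n$, and a positive fraction of the
vertices has the minimal degree $b$. For $\tau>3$ and $b\ge3$ Example \ref{ex1}
applies. For $\tau\le3$ Assumption S holds for some $\eps$ and all large $n$,
because the limiting degree has infinite variance.

\begin{example} (Critical exponent)
Let $\tau=3$ and $\ell^{-1/2}\le z\le1/2$. Comparing sums with integrals gives
\[
\sum_{d_v\le1/z}d_v(d_v-1)=2b^2n\log\frac1z+O(n),\quad
\sum_{d_v\le1/z}d_v^3=O\Big(\frac nz\Big),\quad
\sum_{d_v>1/z}d_v=O(nz).
\]
Hence $1-f(e^{-z})$, and therefore also $\varphi(z)$, equals
$z(A\log(1/z)+O(1))$ with $A:=2b^2n/\ell$. This parallels the condition on the
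offspring law under which Neveu's process arises in \cite{moehlevetter}. By
(ii), conditionally on $D<\infty$,
\[
D=\frac2A\li\Big(\frac A2\log n\Big)-\log\log\log n+O_\pr(1).
\]
The leading term is $\log n/\log\log n$. Passing from $y=\ell^{-1/2}$ to
$y=\theta$ changes $x$ by $\frac12\log\log\ell$, so
$\kappa(\theta)=\kappa+O(1)$.
\end{example}

\begin{example} (Infinite variance)
Let $2<\tau<3$ and $\ell^{-1/2}\le z\le1/2$. Then $\varphi(z)$ has the order of
$\ell^{-1}\sum_vd_v\min\{z(d_v-1),1\}$, which is $z^{\tau-2}$. So (iii) applies
with $\alpha=\tau-2$, and again $\kappa(\theta)=\kappa+O(1)$. For $b\ge3$ this
gives the diameter formula of \cite{caravenna} with error $O(1)$ in place of
$o(\log\log n)$.
\end{example}

For $b\ge3$ the table collects the three regimes. All entries are exact up to
$O_\pr(1)$.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|}
\hline
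Exponent & $D$ & $\diam(G)-D$\\ \hline\hline
$\tau>3$ & $\frac{\log n}{\log\nu}$ &
$\big(\frac2{\log(b-1)}-\frac1{\log\nu}\big)\log\log n$\\ \hline
$\tau=3$ & $\frac2A\li(\frac A2\log n)-\log\log\log n$ &
$\frac{2\log\log n}{\log(b-1)}$\\ \hline
$2<\tau<3$ & $\frac{2\log\log n}{|\log(\tau-2)|}$ &
$\frac{2\log\log n}{\log(b-1)}$\\ \hline
\end{tabular}
\end{center}

\section{Exploration from a large initial set}\label{exploration}
Let $S$ be a non-empty set of vertices. Put $t_0:=0$ and let
$t_{k+1}=t_{k+1}(S)$ be the number of edges with an endpoint in $B_k(S)$. Then
$\vol(B_k(S))\le2t_{k+1}$. The limit $t_\infty(S)$ is the number of edges in the
components that meet $S$. For a vertex $w$ and an integer $m\ge1$ define
\[
\sigma_w(m):=\min\{k\ge0:t_{k+1}(\{w\})\ge m\},\qquad\min\emptyset:=\infty .
\]
This radius is finite if and only if $t_\infty(\{w\})\ge m$. In that case
$\sigma_w(m)\le m-1$ and $t_{\sigma_w(m)}(\{w\})<m$.

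We build $G$ by breadth-first search from $S$, using the clocks of
\cite{jansonluczak}. Every half-edge carries an independent standard
exponential clock. Initially the vertices of $S$ are \emph{awake} and all
others are asleep. An unpaired half-edge at an awake vertex is \emph{active}.
In each \emph{step} we select an active half-edge whose vertex woke up as early
as possible, and wait until the clock of another unpaired half-edge rings. The
two are paired, and the vertex of the second one wakes up if it was asleep.
Clocks of selected or paired half-edges are ignored. If there is no active
half-edge, we wake a sleeping vertex and go on; this first happens after step
$t_\infty(S)$. By lack of memory each partner is uniform among the other
unpaired half-edges. So the outcome is $G$, and at any moment the remaining
matching is uniform given the past.

The first $t_{k+1}$ steps create exactly the edges with an endpoint in
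$B_k(S)$. Let $z_k$ be the time of step $t_k$, with $z_0:=0$, and let $T_v$ be
the first time at which a clock of $v$ rings. Up to step $t_\infty(S)$, a
vertex $v\notin S$ wakes up exactly at time $T_v$. Therefore
\begin{equation}\label{ball}
B_k(S)=S\cup\{v:T_v\le z_k\},\qquad k\ge0 .
\end{equation}
Let $L(u)$ be the number of unpaired half-edges at time $u$ and put
$V(u):=\sum_vd_v1_{\{T_v>u\}}$. For $u\le u'$ let $N(u,u')$ count the
half-edges whose own clock exceeds $u'$ and whose vertex $v$ satisfies $T_v>u$.
Note that
\[
\me V(u)=\ell e^{-u-\varphi(u)}\qquad\mbox{and}\qquad
\me N(u,u')=\ell e^{-u'-\varphi(u)} .
\]

The next lemma is the transfer result on which both theorems rest.

\begin{lemma}\label{transfer}
Let $\ell$ be sufficiently large, depending only on $\eps$. Suppose that
\[
\eps\le\zeta\le\tfrac1{16}\log\ell,\qquad\varphi(\zeta)\ge(1+\eps)\zeta,\qquad
\ell^{-1/2}\le y\le\ell^{-1/2}\log\ell .
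\]
For each $S$ the following statements hold for all $j,k\ge0$ outside an event
of probability at most $Ce^{-c\ell y^2}$.
\begin{enumerate}
\item[(i)] If $t_k\ge2\ell y$, then $z_{k+j}\ge\min\{\varphi_j(y)/2,\zeta\}$.
\item[(ii)] If $S=\{w\}$, $t_k\le\ell y/2$ and $\varphi_j(y)\le\zeta/2$, then
$z_{k+j}\le2\varphi_j(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof has three steps. Note that $\varphi(u)\ge(1+\eps)u$ for all
$u\le\zeta$.

\vspace{2mm}
{\bf Step 1.} (Two counting inequalities) Let $u\le u'$. Suppose that
$z_k\ge u$ and $z_{k+1}\le u'$. At time $u'$ all half-edges of $B_k(S)$ are
paired. By (\ref{ball}), each unpaired half-edge thus has a vertex $v$ with
$T_v>u$. Unless it is currently selected, its clock exceeds $u'$. Hence
\begin{equation}\label{count1}
z_k\ge u,\ z_{k+1}\le u'\quad\Longrightarrow\quad L(u')\le N(u,u')+1 .
\end{equation}
Now suppose that $S=\{w\}$, $z_k\le u$ and $z_{k+1}>u'$. Up to time $u'$ only
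half-edges of $B_k(S)$ are selected. A half-edge that is counted by $N(u,u')$
and does not belong to $w$ lies outside $B_k(S)$ by (\ref{ball}). Its clock has
not rung by time $u'$, so it is still unpaired. Hence
\begin{equation}\label{count2}
z_k\le u,\ z_{k+1}>u'\quad\Longrightarrow\quad
L(u')\ge N(u,u')-d_w1_{\{T_w>u\}} .
\end{equation}

\vspace{2mm}
{\bf Step 2.} (One generation) Let $u,u',\eta$ be deterministic with
\[
\ell^{-1/2}\le u\le u'\le\min\{\zeta,2\varphi(u)\},\quad
(\log\ell)^{-3}\le\eta\le1,\quad|u'-\varphi(u)|\ge\eta\varphi(u).
\]
We claim that outside an event of probability at most
\begin{equation}\label{fail}
7\exp\big(-c\min\{\eta^2\ell u^2,\ell^{1/5}\}\big)
\end{equation}
the following holds for all $k$.
\begin{enumerate}
\item[(a)] If $u'<\varphi(u)$, then $z_k\ge u$ implies $z_{k+1}>u'$.
\item[(b)] If $u'>\varphi(u)$ and $S=\{w\}$, then $z_k\le u$ implies
$z_{k+1}\le u'$.
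\end{enumerate}
Put $p:=\min\{\varphi(u),1\}$ and $x:=\eta p\ell e^{-2u'}/10$. Since
$p\ge\min\{u,1\}\ge\ell^{-1/2}$ and $e^{-2u'}\ge\ell^{-1/8}$, we have
$3<x\le\ell p$ for large $\ell$. Moreover,
\[
|\me N(u,u')-\ell e^{-2u'}|=\ell e^{-2u'}|e^{u'-\varphi(u)}-1|
\ge\ell e^{-2u'}(1-e^{-\eta p})\ge5x,
\]
and $\me N(u,u')-\ell e^{-2u'}$ has the sign of $u'-\varphi(u)$. Consequently,
(\ref{count1}) and (\ref{count2}) give (a) and (b) on the event
\[
|N(u,u')-\me N(u,u')|<2x,\qquad|L(u')-\ell e^{-2u'}|<x+2,\qquad
d_w1_{\{T_w>u\}}<x,
\]
where the last condition is needed only for (b). It fails with probability at
most $e^{-ux}$. By Lemma \ref{concentration}, the whole event fails with
probability at most
\[
2e^{-x^2u/(8\ell p)}+4e^{-x^2/\ell}+e^{-ux}
\le7\exp\big(-\eta^2\ell p\min\{u,1\}e^{-4u'}/800\big).
\]
If $\varphi(u)\le1$, then $u\le p\le1$ and $u'\le2$, so the exponent is at
least $c\eta^2\ell u^2$ in absolute value. If $\varphi(u)>1$, then $p=1$ and
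$e^{-4u'}\ge\ell^{-1/4}$, so it is at least $c\eta^2\ell^{1/4}\ge c\ell^{1/5}$.
This proves the claim.

\vspace{2mm}
{\bf Step 3.} (Iteration) Apply the last bound of Lemma \ref{concentration} at
time $y$ with $x=\ell y/4$. Outside an event of probability $2e^{-\ell y^2/16}$,
the number $(\ell-L(y))/2$ of steps made by time $y$ lies strictly between
$\ell y/2$ and $2\ell y$. Then $t_k\ge2\ell y$ implies $z_k\ge y$, and
$t_k\le\ell y/2$ implies $z_k\le y$.

Let $\eta_j:=\eps/(8(j+1)^2)$. Then $\prod_j(1-\eta_j)\ge1/2$,
$\prod_j(1+\eta_j)\le2$ and $(1-\eta_j)(1+\eps)\ge1+\eps/2$. Define
$u_0^-:=u_0^+:=y$ and
\[
u_{j+1}^-:=\min\{(1-\eta_j)\varphi(u_j^-),\zeta\},\qquad
u_{j+1}^+:=(1+\eta_j)\varphi(u_j^+).
\]
The sequence $(u_j^-)$ stays at $\zeta$ once it gets there. Induction with
(\ref{concave}) shows that
\[
u_j^-\ge\min\Big\{\varphi_j(y)\prod_{i<j}(1-\eta_i),\zeta\Big\},\qquad
u_j^+\le\varphi_j(y)\prod_{i<j}(1+\eta_i).
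\]
We apply (a) to $(u_j^-,u_{j+1}^-,\eta_j)$ as long as $u_j^-<\zeta$, and (b) to
$(u_j^+,u_{j+1}^+,\eta_j)$ as long as $\varphi_{j+1}(y)\le\zeta/2$. In these
ranges $(1+\eps/2)^jy\le u_j^\pm\le\zeta$. Hence $j\le C\log\ell$, and the
conditions of Step 2 are met for large $\ell$. Induction on $j$, together with
the monotonicity of $(z_k)$, yields (i) and (ii).

Finally, $\eta_j^2(1+\eps/2)^{2j}\ge c(j+1)$ and
$1\le\ell y^2\le(\log\ell)^2$. The probabilities (\ref{fail}) therefore add up
to at most
\[
C\sum_{j\ge0}e^{-c(j+1)\ell y^2}+Ce^{-c\ell^{1/5}}\log\ell\le Ce^{-c\ell y^2}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main1}}
We first bound the radius at which a ball reaches volume of order $\theta\ell$.
The same radii are then shown to control the diameter from below.

\begin{proof}[Proof of Theorem \ref{main1}]
By enlarging $C$ we may assume that $\ell$ is large. Take $\eps:=1$, so that
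all constants are absolute, and put
\[
\zeta:=\tfrac1{16}\log\ell,\qquad m:=\lceil4\theta\ell\rceil,\qquad
\sigma_w:=\sigma_w(m),\qquad y:=K\theta .
\]
Here the constant $K\ge10$ is so large that the exceptional probability in
Lemma \ref{transfer} is at most $\ell^{-60}$. Note that $m\le\ell y/2$ and
$16\log\ell\le m^2/\ell\le\frac{49}3\log\ell$. By Lemma \ref{meeting} (ii) and
a union bound, with probability at least $1-2\ell^{-2}$,
\begin{equation}\label{pairs}
\dist(v,w)\le\sigma_v+\sigma_w+2\qquad\mbox{for all }v,w .
\end{equation}

\vspace{2mm}
{\bf Step 1.} (No tiny components) Let $\mathcal E$ be the event that every
component has at least $1000$ edges. A component with $i$ edges is a set of
volume $2i$, hence of at most $\lfloor2i/3\rfloor$ vertices, whose half-edges
are paired among themselves. For fixed $i$ there are
$O(\ell^{\lfloor2i/3\rfloor})$ such sets, and each is paired in this way with
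probability $O(\ell^{-i})$. Thus $\pr(\mathcal E^c)=O(1/\ell)$.

\vspace{2mm}
{\bf Step 2.} (Upper bound) Fix a vertex $w$ and a set $S$ with $\vol(S)\ge m$,
and explore from $S$. By Lemma \ref{growth} (iii) there is a constant $k_0$
such that $t_{k_0}\ge2\ell y$ except with probability $Ce^{-cm}$. Since
$\varphi_r(y)\ge\log\ell\ge2\zeta$, Lemma \ref{transfer} (i) then gives
$z_{k_0+r}\ge\zeta$. So all vertices that are awake at time $\zeta$ lie in
$B_{k_0+r}(S)$.

We have $\me V(\zeta)\le\ell e^{-3\zeta}=\ell^{13/16}$. By Lemma
\ref{concentration}, except with probability $e^{-\sqrt\ell}$,
\begin{equation}\label{end}
V(\zeta)\le2\ell^{13/16}\qquad\mbox{and}\qquad L(\zeta)\ge\ell^{7/8}/2 .
\end{equation}
At time $\zeta$, a fraction of at most $4\ell^{-1/16}$ of the unpaired
half-edges is then inactive. Apply Lemma \ref{meeting} (i) at this time, with
$1000$ in the role of $m$. On $\mathcal E$ we have $\sigma_w(1000)\le999$, and
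$(4\ell^{-1/16})^{1000}\le\ell^{-60}$. With $C_1:=k_0+1000$ we obtain
\[
\pr\big(\mathcal E,\ \dist(w,S)>r+C_1\big)\le3\ell^{-60}.
\]
This holds for every $S$ of volume at least $m$, and so for the random set of
Lemma \ref{meeting} (iii). That lemma gives
$\pr(\mathcal E,\ \sigma_w>r+C_1)\le3\ell^{-11}$. Summing over $w$, we find that
with probability $1-O(1/\ell)$,
\begin{equation}\label{radii}
\sigma_w\le r+C_1\qquad\mbox{for all }w .
\end{equation}
By (\ref{pairs}), $\diam(G)\le2r+2C_1+2$.

\vspace{2mm}
{\bf Step 3.} (Lower bound) Fix an integer $C_2$ with $K2^{1-C_2}\le1/32$ and
put $j:=r-C_2$. We may assume that $j\ge1$. From (\ref{concave}),
$\varphi(z)\ge2z$ and $\varphi_{r-1}(\theta)<\log\ell$ it follows that
\[
\varphi_j(y)\le K\varphi_j(\theta)\le K2^{1-C_2}\log\ell\le\zeta/2 .
\]
Explore from a vertex $w$. If $\sigma_w<\infty$, then
$t_{\sigma_w}<m\le\ell y/2$, and Lemma \ref{transfer} (ii) gives
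$z_{\sigma_w+j}\le\zeta$. By (\ref{end}) some half-edges are unpaired at time
$\zeta$. Hence $t_{\sigma_w+j}<\ell/2$, and $B_{\sigma_w+j-1}(\{w\})$ does not
contain all vertices. This conclusion concerns $G$ alone and fails with
probability at most $2\ell^{-60}$. A union bound and (\ref{radii}) show that,
with probability $1-O(1/\ell)$,
\begin{equation}\label{far}
\max_{w'}\dist(w,w')\ge\sigma_w+j\qquad\mbox{for all }w .
\end{equation}
Take any vertex $v$. By (\ref{far}) and (\ref{pairs}) there is a vertex $w$ with
\[
\sigma_v+j\le\dist(v,w)\le\sigma_v+\sigma_w+2 .
\]
Thus $\sigma_w\ge j-2$. A second use of (\ref{far}), now for $w$, yields
$\diam(G)\ge2j-2=2r-2C_2-2$.
\end{proof}

\section{Proof of Theorem \ref{main2}}
The plan is the same. No union bound over the vertices is needed, so the scale
$\ell^{-1/2}$ replaces $\theta$.

\begin{proof}[Proof of Theorem \ref{main2}]
It suffices to prove the two bounds with a fixed multiple of $\delta$ in place
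of $\delta$. Constants may now depend on $\eps$ and $\delta$, and $o(1)$ refers
to $n\to\infty$, uniformly in the degree sequence. Recall that $\ell\ge n$.
Choose $M\ge1$ with $2e^{-\eps^2M^2/4}\le\delta$ and put
\[
m:=\lceil M\sqrt\ell\,\rceil,\quad\sigma_i:=\sigma_{o_i}(m),\quad
\delta':=\delta e^{-4M^2},\quad\zeta:=\eps,\quad y:=K\ell^{-1/2}.
\]
Here $K\ge3M$ is so large that the exceptional probability in Lemma
\ref{transfer} is at most $\delta'$. For large $\ell$ we have $m\le\ell y/2$
and $3m^2/\ell\le4M^2$. By Lemma \ref{meeting} (ii), outside an event of
probability $\delta$,
\begin{equation}\label{pair}
D\le\sigma_1+\sigma_2+2 .
\end{equation}

\vspace{2mm}
{\bf Step 1.} (Components) By Lemma \ref{growth} (ii),
$\pr(\sigma_i<\infty)\ge1-e^{-\eps}$. Given $G$, the radii $\sigma_1$ and
$\sigma_2$ are independent and identically distributed. Jensen's inequality and
(\ref{pair}) give $\pr(D<\infty)\ge(1-e^{-\eps})^2-\delta$.

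By Lemma \ref{growth} (i), for a sufficiently large constant $m_0$,
\[
\pr\big(m_0\le t_\infty(\{o_1\})<m\big)
\le\sum_{t\ge m_0}e^{-\eps^2t/4}\le\delta .
\]
A component with fewer than $m_0$ edges has at most $m_0$ vertices, so
$\pr(D<\infty,\ t_\infty(\{o_1\})<m_0)\le m_0/n$. Hence, outside an event of
probability $\delta+o(1)$, $D<\infty$ implies that both $\sigma_1$ and
$\sigma_2$ are finite.

\vspace{2mm}
{\bf Step 2.} (Upper bound) Explore from a set $S$ with $\vol(S)\ge m$. By
Lemma \ref{growth} (iii), $t_{k_0}\ge2\ell y$ with probability $1-o(1)$ for
some constant $k_0$. Since $\varphi_\kappa(y)\ge\eps$, Lemma \ref{transfer} (i)
gives $z_{k_0+\kappa}\ge\eps/2$ outside an event of probability $\delta'+o(1)$.

Let $c_1:=\min\{c_0,(1-e^{-\eps})/4\}$, with $c_0$ from Lemma \ref{growth}, and
let $t:=\lfloor c_1\ell\rfloor$. By Lemma \ref{concentration}, at least $t$
steps are made by time $\eps/2$ with probability $1-o(1)$. In that case
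$t\le t_{k_0+\kappa}$, so the vertices that are awake after step $t$ lie in
$B_{k_0+\kappa}(S)$. By Lemma \ref{growth} (i), up to a further probability
$o(1)$, a fraction of at least $\eps c_1/5$ of the unpaired half-edges is then
active.

Choose $m_1$ with $(1-\eps c_1/5)^{m_1}\le\delta'$. For large $\ell$,
$\sigma_i<\infty$ implies $\sigma_{o_i}(m_1)\le m_1-1$. With $C_1:=k_0+m_1$,
Lemma \ref{meeting} (i) yields
\[
\pr\big(\sigma_i<\infty,\ \dist(o_i,S)>\kappa+C_1\big)\le2\delta'+o(1).
\]
By Lemma \ref{meeting} (iii),
$\pr(\kappa+C_1<\sigma_i<\infty)\le2\delta+o(1)$. Together with Step 1 and
(\ref{pair}) this shows that
\[
\pr(2\kappa+2C_1+2<D<\infty)\le6\delta+o(1).
\]

\vspace{2mm}
{\bf Step 3.} (Lower bound) Fix an integer $C_2\ge2$ with
$K\eps(1+\eps)^{2-C_2}\le\min\{\delta,\eps/2\}$ and put $j:=\kappa-C_2$. We may
assume that $j\ge0$. By (\ref{concave}), Assumption S and
$\varphi_{\kappa-1}(\ell^{-1/2})<\eps$,
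\[
\varphi_j(y)\le\varphi_{j+1}(y)\le K\eps(1+\eps)^{2-C_2}
\le\min\{\delta,\eps/2\}.
\]
Put $u:=2\varphi_j(y)$ and explore from $o_1$. By Lemma \ref{transfer} (ii),
outside an event of probability $\delta$, $\sigma_1<\infty$ implies
$z_{\sigma_1+j}\le u$. If in addition $D\le\sigma_1+j$, then $o_2=o_1$ or
$T_{o_2}\le u$ by (\ref{ball}). Size-biasing increases the mean of an
increasing function, so
\[
\pr(T_{o_2}\le u)\le\sum_v\frac{d_v}\ell(1-e^{-ud_v})
=1-e^{-u-\varphi(u)}\le2\varphi_j(y)+2\varphi_{j+1}(y)\le4\delta .
\]
The same argument applies with $o_1$ and $o_2$ interchanged. By Step 1 and
(\ref{pair}), outside an event of probability $12\delta+o(1)$, $D<\infty$
therefore implies
\[
\max\{\sigma_1,\sigma_2\}+j+1\le D\le\sigma_1+\sigma_2+2<\infty .
\]
This forces $\min\{\sigma_1,\sigma_2\}\ge j-1$, and hence
$D\ge2j=2\kappa-2C_2$.
\end{proof}

\section{Proof of Lemma \ref{explicit}}\label{proof3}
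\begin{proof}[Proof of Lemma \ref{explicit}]
Put $x_k:=-\log\varphi_k(y)$. Fix a large constant $x_*\ge\log(2/\eps)$ and let
$k_*$ be the first $k$ with $x_k\le x_*$. As long as $\varphi_k(y)\le\eps$, each
step lowers $x_k$ by at least $\log(1+\eps)$. Hence $\kappa(y)=k_*+O(1)$. The
recursions below hold for $k<k_*$.

(i) Here $x_{k+1}=x_k-\log\nu+O(e^{-\gamma x_k})$. The errors have a bounded
sum and $x_{k_*}=O(1)$, so $k_*\log\nu=x+O(1)$.

(ii) Put $g(s):=\log(As)$ and $H(s):=A^{-1}\li(As)-\frac12\log g(s)$. Then
$x_{k+1}=x_k-g(x_k)+O(1/x_k)$ and, for large $s$,
\[
H'(s)=\frac1{g(s)}-\frac1{2sg(s)},\qquad
H''(s)=-\frac1{sg(s)^2}+O(s^{-2}),\qquad H'''(s)=O(s^{-2}).
\]
In Taylor's formula for $H(x_k)-H(x_{k+1})$ the first-order term contributes
$-1/(2x_k)$ and the second-order term contributes $+1/(2x_k)$. What remains is
\[
H(x_k)-H(x_{k+1})=1+O\Big(\frac1{x_kg(x_k)}\Big).
\]
For large $x_*$ we have $x_k-x_{k+1}\ge g(x_k)/2$ and
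$x_*/2\le x_{k_*}\le x_*$. So the errors add up to at most a constant times
$\int_{x_*/2}^\infty{\rm d}s/(sg(s)^2)<\infty$, and $k_*=H(x)+O(1)$.

(iii) From $x_{k+1}=\alpha x_k+O(1)$ we get $x_k=\alpha^kx+O(1)$ for
$k\le k_*$, with an error bound that does not depend on $x_*$. For large $x_*$
the inequalities $x_{k_*}\le x_*<x_{k_*-1}$ show that $\alpha^{k_*}x$ is
bounded away from $0$ and $\infty$.

(iv) We have $(b-1)z\le\varphi(z)\le(b-1)z+O(1)$ for all $z\ge0$. Thus
$\varphi_{\kappa(\theta)}(\theta)$ is of order $1$, and
$\varphi_{\kappa(\theta)+i}(\theta)$ is of order $(b-1)^i$, uniformly in
$i\ge0$.
\end{proof}

\section{Appendix}
The three lemmas below use the notation of Section \ref{exploration} and do not
depend on Lemma \ref{transfer}. The first one collects concentration bounds.
Vertices of huge degree are harmless in it, because they are very unlikely to
be asleep.

\begin{lemma}\label{concentration}
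Let $0<u\le u'$ with $\varphi(u)\ge u$, let $p:=\min\{\varphi(u),1\}$ and let
$0<x\le\ell p$. Then
\begin{align*}
\pr(|V(u)-\me V(u)|\ge x)&\le2e^{-x^2u/(8\ell p)},\\
\pr(|N(u,u')-\me N(u,u')|\ge2x)&\le2e^{-x^2u/(8\ell p)}+2e^{-x^2/\ell}.
\end{align*}
Moreover, $\pr(|L(u)-\ell e^{-2u}|\ge x+2)\le2e^{-x^2/\ell}$ for all $u,x>0$.
\end{lemma}

\begin{proof}
The events $\{T_v>u\}$ are independent with probabilities $e^{-ud_v}$. For
$|\beta|\le u/2$,
\[
\log\me e^{\beta(V(u)-\me V(u))}
\le\sum_ve^{-ud_v}(e^{\beta d_v}-1-\beta d_v)
\le\frac{\beta^2}2\sum_vd_v^2e^{-ud_v/2}.
\]
Since $se^{-s/2}\le\min\{s,1\}\le2(1-e^{-s})$ for $s\ge0$, the last sum is at
most
\[
\frac2u\sum_vd_v(1-e^{-ud_v})=\frac{2\ell}u(1-e^{-u-\varphi(u)})
\le\frac{4\ell p}u .
\]
Chernoff's bound with $\beta=\pm xu/(4\ell p)$ gives the first claim. Given
$V(u)$, the variable $N(u,u')$ is binomial with parameters $V(u)\le\ell$ and
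$e^{u-u'}$. So the second claim follows from the first and Hoeffding's
inequality.

Finally, $L/2$ is a pure death process that starts at $\ell/2$ and leaves state
$i\ge1$ at rate $2i-1$. This rate lies between $2(i-1)$ and $2i$. Hence $L(u)/2$
lies stochastically between $X$ and $X+1$, where $X$ is binomial with
parameters $\ell/2$ and $e^{-2u}$. Hoeffding's inequality applies again.
\end{proof}

For $t\le t_\infty(S)$ let $Y_t$ be the number of active half-edges immediately
after step $t$. Thus $Y_0=\vol(S)$, and $t_\infty(S)$ is the first zero of $Y$.

\begin{lemma}\label{growth}
Under Assumption S there is $c_0=c_0(\eps)>0$ such that the following holds for
every non-empty $S$.
\begin{enumerate}
\item[(i)] $\pr(t_\infty(S)\ge t,\ Y_t<\eps t/4)\le e^{-\eps^2t/4}$ for all
integers $1\le t\le c_0\ell$.
\item[(ii)] $\pr(t_\infty(S)<c_0\ell)\le e^{-\eps}$.
\item[(iii)] If $\vol(S)\ge m$, then, except with probability $Ce^{-cm}$,
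\[
t_{k+1}\ge\min\{(1+\eps/8)^km/2,\ c_0\ell\}\qquad\mbox{for all }k\ge0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
After $i$ steps the awake vertices have volume $2i+Y_i$, which is
non-decreasing in $i$. Let $I$ be the first $i$ with $Y_i=0$ or
$2i+Y_i>3c_0\ell$. A step changes $Y$ by $-2$ if the partner is active, and by
$d_v-2$ if the partner belongs to a sleeping vertex $v$. So for $i<I$, given
the past, the mean of $e^{-\eps(Y_{i+1}-Y_i)}$ is at most
\[
\frac{3c_0\ell e^{2\eps}+\ell e^{\eps-\varphi(\eps)}}{\ell-2i-1}
\le\frac{3c_0e^{2\eps}+e^{-\eps^2}}{1-3c_0}\le e^{-\eps^2/2},
\]
if $c_0$ is small enough. Therefore $\exp(-\eps Y_i+\eps^2i/2)$, stopped at
$I$, is a non-negative supermartingale whose initial value is at most
$e^{-\eps}$. On the event in (i) we have $I\ge t$, and its value at $t$ is at
least $e^{\eps^2t/4}$. On the event in (ii) we have $I=t_\infty(S)$, and its
final value is at least $1$. This proves (i) and (ii).

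For (iii) note that $t_1\ge m/2$. The half-edges that are active after step
$t_k$ belong to $B_k(S)$, so $t_{k+1}\ge t_k+Y_{t_k}/2$. It remains to sum the
bound (i) over $t\ge m/2$.
\end{proof}

The last lemma relates the radii $\sigma_w(m)$ to distances.

\begin{lemma}\label{meeting}
Let $v$ and $w$ be fixed vertices and let $m\ge1$ be an integer.
\begin{enumerate}
\item[(i)] Stop an exploration after a given step or at a given time. Let $W$
be the set of awake vertices and let $\rho$ be the fraction of the unpaired
half-edges that are active. Conditionally on the past,
\[
\pr\big(\dist(w,W)>\sigma_w(m)+1\big)\le(1-\rho)^m .
\]
\item[(ii)] Under Assumption S and for $m\le c_0\ell$,
\[
\pr\big(\dist(v,w)>\sigma_v(m)+\sigma_w(m)+2\big)\le2e^{-\eps^2m^2/(4\ell)} .
\]
\item[(iii)] Let $m\le\ell/20$. Choose $m$ distinct half-edges uniformly and
independently of $G$, and let $S$ be the set of their vertices. Then
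$\vol(S)\ge m$ and, for every $k\ge0$ and every event $\mathcal A$ determined
by $G$,
\[
\pr\big(\mathcal A,\ \sigma_w(m)>k\big)
\le e^{3m^2/\ell}\,\pr\big(\mathcal A,\ \dist(w,S)>k\big).
\]
\end{enumerate}
The events in (i) and (ii) are understood to require that the radii are finite.
\end{lemma}

\begin{proof}
(i) We may assume that $w\notin W$. All edges revealed so far lie inside $W$.
Reveal the remaining ones by breadth-first search from $w$. Until $W$ is hit,
each step hits it with conditional probability at least $\rho$. On the event in
question, the first $m$ steps create edges with an endpoint in
$B_{\sigma_w(m)}(\{w\})$, and none of them hits $W$.

(ii) Explore from $v$ for $m$ steps. If $\sigma_v(m)<\infty$, then
$W\subseteq B_{\sigma_v(m)+1}(\{v\})$. By Lemma \ref{growth} (i), we then also
have $\rho\ge\eps m/(4\ell)$, except with probability $e^{-\eps^2m/4}$. Part (i)
gives the bound $e^{-\eps^2m/4}+e^{-\eps m^2/(4\ell)}$, which implies the claim.

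(iii) If $\sigma_w(m)>k$, then $\vol(B_k(\{w\}))<2m$. Given $G$, the set $S$
then misses this ball with probability at least
$(1-2m/(\ell-m))^m\ge e^{-3m^2/\ell}$.
\end{proof}

\end{document}
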